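\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$L^p$ Strichartz estimates for the Zakharov--Kuznetsov equation]
{Sharp $L^p$ Strichartz estimates for the Zakharov--Kuznetsov equation on $\R\times\T$}
\author{Claude}
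\date{Autonomous unpublished manuscript}

\keywords{Zakharov--Kuznetsov equation, Strichartz estimate, smoothing, cylinder, convex sequence}

\begin{abstract}
For every $2\le p<\infty$ we determine the exact regularity required by the local $L^p$ Strichartz estimate for the Zakharov--Kuznetsov flow on $\R\times\T$, endpoints included. There is no derivative loss if and only if $p\le5$. For $2<p<5$ the flow gains derivatives in the nonperiodic variable: the optimal gain is $1/8$ in $L^4$ and $3/22$ in $L^{22/5}$. We also prove sharp global-in-time estimates in mixed norms, and show that $X^{0,b}\hookrightarrow L^4$ exactly when $b\ge5/12$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\T=\R/(2\pi\Z)$. This paper concerns the linear Zakharov--Kuznetsov equation
\[
\partial_tu+\partial_x\Delta u=0,\qquad (x,y)\in\R\times\T,
\]
whose solution with datum $f$ is given by
\[
\widehat{U(t)f}(\xi,k)=e^{it\phi(\xi,k)}\widehat f(\xi,k),
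\qquad \phi(\xi,k)=\xi^3+\xi k^2 .
\]
The corresponding Bourgain norm is
$\|u\|_{X^{s,b}}=\|\jb{(\xi,k)}^s\jb{\tau-\phi(\xi,k)}^b\,\widehat u\|_{L^2(\R^2\times\Z)}$.

Farah and Molinet \cite{FM} proved that $X^{1/6,3/8}\hookrightarrow L^4$, and Nowicki-Koth \cite{NK} that $X^{\eps,b}\hookrightarrow L^4$ for $\eps>0$ and $b>1/2$. Ba\c{s}ako\u{g}lu, Hu, Wang and Y{\i}lmaz \cite{BHWY} then removed the $\eps$ by showing that
\begin{equation}\label{eq:BHWY}
\|U(t)f\|_{L^4([0,1]\times\R\times\T)}\les\|f\|_{L^2}.
\end{equation}
Above $p=4$, the estimates of \cite{NK} lose $2/9+\eps$ derivatives in $L^6$, and hence $2/15+\eps$ in $L^5$. On $\R^2$, by contrast, the flow maps $L^2$ to $L^5$ \cite{LP}. We show that the same is true on the cylinder, locally in time, and we find the optimal regularity for every $p$. Put
\[
s_p=\max\Big\{0,\ \frac12-\frac3p\Big\},\qquad
\sigma_p=\max\Big\{\frac1{2p}-\frac14,\ 1-\frac5p\Big\}.
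\]
The two expressions in $\sigma_p$ agree at $p=22/5$.

\begin{theorem}\label{thm:main}
Let $2\le p<\infty$ and $\alpha,s\in\R$. The estimate
\begin{equation}\label{eq:main}
\|U(t)f\|_{L^p([0,1]\times\R\times\T)}\les\|\jb{D_x}^\alpha f\|_{H^s(\R\times\T)}
\end{equation}
holds if and only if $s\ge s_p$ and $\alpha+s\ge\sigma_p$. In particular, for $\alpha=0$ it holds if and only if $s\ge\max\{0,1-5/p\}$.
\end{theorem}

For example, on $[0,1]\times\R\times\T$ the solution $u=U(t)f$ satisfies
\[
\|\jb{D_x}^{1/8}u\|_{L^4}+\|\jb{D_x}^{3/22}u\|_{L^{22/5}}+\|u\|_{L^5}+\|\jb{D_x}^{-1/6}u\|_{L^6}\les\|f\|_{L^2},
\]
and none of the four orders of differentiation can be raised. Each of the first three bounds implies \eqref{eq:BHWY}.

The $L^5$ bound belongs to a family of global estimates. They are stated in norms of the kind used by Barron, Christ and Pausader \cite{BCP} for the Schr\"odinger equation,
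\[
\|u\|_{\ell^mL^qL^r}=\Big\|\,\|u\|_{L^q([j,j+1];L^r(\R\times\T))}\Big\|_{\ell^m_j(\Z)} .
\]

\begin{theorem}\label{thm:global}
Let $4<q<\infty$ and $3/q+2/r=1$. Then
\begin{equation}\label{eq:global}
\|U(t)f\|_{\ell^{2q}L^qL^r}\les\|f\|_{L^2(\R\times\T)}.
\end{equation}
For this $r$, the time exponent $q$ cannot be raised and the summation exponent $2q$ cannot be lowered.
\end{theorem}

The relation $3/q+2/r=1$ is the Euclidean one. On $\R^2$ the $L^q_tL^r_{x,y}$ estimate holds for all $q>3$ \cite{LP}. We do not know whether \eqref{eq:global} extends to $3<q\le4$.

Theorem \ref{thm:main} also determines which Bourgain spaces embed in $L^4$. The answer improves all three embeddings in \cite{FM,NK,BHWY}.

\begin{corollary}\label{cor:Xsb}
We have $X^{s,b}\hookrightarrow L^4(\R\times\R\times\T)$ if and only if
\[
s\ge0,\qquad b\ge\tfrac14,\qquad s+3b\ge\tfrac54 .
\]
In particular $X^{0,5/12}\hookrightarrow L^4$. Moreover, $X^{0,b}\hookrightarrow L^5$ for every $b>1/2$.
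\end{corollary}

The proof does not use \eqref{eq:BHWY}. We sort frequencies by their speed along the axis of the cylinder,
\[
v(\xi,k)=\partial_\xi\phi(\xi,k)=3\xi^2+k^2,
\]
and apply to $u^2$ a Whitney decomposition in $v$, in the manner of Tao, Vargas and Vega \cite{TVV}. Separation in $v$ was exploited by Molinet and Pilod \cite{MP}, and bilinear estimates with a gain of $x$-derivatives appear in \cite{NK}. We show that two waves whose speeds differ by at least $|\det\nabla^2\phi|^{1/2}$ satisfy a bilinear $L^2$ bound of Euclidean strength for all time. This rests on a count of resonant frequencies, an approach which goes back to Takaoka and Tzvetkov \cite{TT} on $\R\times\T$.

The remaining waves travel at almost the same speed. In a frame moving with them, their frequencies in $(y,t)$ lie near a strictly convex curve, and we need an $L^p$ bound, with $p>4$ and no loss, for the resulting exponential sums. Decoupling \cite{BD} loses an $\eps$. For the parabola, lossless bounds for $p<6$ were recently proved by Deng, Fan, Guo, Guo and Luo \cite{DFGGL}; see also Li and Yung \cite{LY} and Du \cite{Du}. Cushman, Demeter and Wu \cite{CDW} bound the three-fold additive energy on arbitrary strictly convex curves, with a small power of the number of points as a loss. Since our curves are not parabolas, we give a direct proof of a uniform $L^5$ bound for all strictly convex integer sequences (Proposition \ref{prop:convex}).

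In Section \ref{sec:prelim} we localise in frequency and prove the measure and exponential sum estimates. Section \ref{sec:proof} treats the two kinds of interaction and deduces the results above.

\subsection{Notation}
For $z=(\xi_z,k_z)\in\R^2$ we use the coordinates of \cite{BHWY},
\[
R_z=\sqrt3\,\xi_z+k_z,\qquad S_z=\sqrt3\,\xi_z-k_z,
\]
and drop the subscript when no confusion can arise. Thus
\[
\phi=\frac{R^3+S^3}{6\sqrt3},\qquad v=\frac{R^2+S^2}2,\qquad 3\xi^2-k^2=RS .
\]
For $E\subset\R^2$, we write $|E|_{\R\times\Z}$ for the measure of $E\cap(\R\times\Z)$ (Lebesgue measure times counting measure), and $P_E$ for the Fourier projection onto $E$. The spectrum of a function is the support of its Fourier transform, and $\jb z=(1+|z|^2)^{1/2}$. Implicit constants may depend on the Lebesgue and Sobolev exponents. We fix $\eta\in\mathcal S(\R)$ with spectrum in $[-1,1]$ and $|\eta|\ge1$ on $[0,1]$, and set $\eta_j(t)=\eta(t-j)$.

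\section{Preliminaries}\label{sec:prelim}

\subsection{Frequency localisation}
The flow commutes with complex conjugation and with the reflection $y\mapsto-y$. In proving upper bounds we may therefore assume that $f$ has spectrum in the quadrant $\{\xi>0,\ k\ge0\}$. By density we may take the spectrum to be compact.

\begin{definition}
A \emph{block} is a set
\[
\Theta=\{(\xi,k)\in\R^2:\ A\le\xi<2A,\ \ k\ge0,\ \ S\in\Sigma\},
\]
where $A\in2^\Z$, and either $\Sigma=\pm[M,2M)$ with $M\in\{2,4,8,\dots\}$, or $\Sigma=(-2,2)$ and $M=1$. We attach to it the numbers
\[
N=\max\{A,M\},\qquad H=(MN)^{1/2}.
\]
For an interval $I$ we put $\Theta_I=\{z\in\Theta:v(z)\in I\}$.
\end{definition}

Blocks are convex and partition the quadrant. On $\Theta$ we have $R=2\sqrt3\,\xi-S\les N$ and $R\ge\max\{\xi,|S|\}$. Hence
\begin{equation}\label{eq:block}
\jb z\sim N\ \text{ on }\Theta,\qquad\qquad |RS|\ge H^2\ \text{ on $\Theta$ if }M\ge2.
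\end{equation}

\begin{lemma}\label{lem:LP}
Let $2\le r<\infty$, and let $g$ be a function on $\R\times\T$.
\begin{enumerate}
\item[(i)] If $g$ has spectrum in the quadrant, then $\|g\|_r^2\les\sum_\Theta\|P_\Theta g\|_r^2$.
\item[(ii)] If $g$ has spectrum in $\Theta+\Theta$ and $1\le p\le r$, then $\|g\|_r\les(AM)^{1/p-1/r}\|g\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Littlewood--Paley inequality in $x$, with sharp cutoffs, and Minkowski's inequality give the decomposition in $A$. The substitution $y\mapsto y-x/\sqrt3$ preserves measure on $\R\times\T$ and turns the frequency $(\xi,k)$ into $(S/\sqrt3,k)$. The same two inequalities therefore decompose each piece in $\Sigma$. This proves (i).

For (ii), let $\psi\in C_c^\infty(\R)$ equal $1$ on $[-4,4]$. The multiplier $\psi(\xi/A)\psi(S/M)$ reproduces $g$. Its kernel is the periodisation of its kernel on $\R^2$, so it has $L^1$ norm $O(1)$. It has $L^\infty$ norm $O(AM)$ because $M\ge1$. Now apply Young's inequality.
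\end{proof}

If $f=\sum_ke^{iky}f_k(x)$, then $U(t)f=\sum_ke^{iky}u_k(t,x)$ with $u_k(t,x)=(e^{-t\partial_x^3}f_k)(x+k^2t)$. When $f_k$ has spectrum in $[A,2A]$, we have
\begin{equation}\label{eq:Airy}
\|u_k\|_{L^m_t(\R;L^r_x(\R))}\les A^{\frac12-\frac1r-\frac3m}\|f_k\|_2,
\qquad 2\le r<\infty,\quad \frac2m+\frac1r\le\frac12 .
\end{equation}
The case $2/m+1/r=1/2$ is the Airy estimate of Kenig, Ponce and Vega \cite{KPV}. The other cases follow from it by Bernstein's inequality.

\subsection{Measure estimates}

\begin{lemma}\label{lem:shell}
If $I$ has length $V\ge H$, then
\begin{equation}\label{eq:shell}
|\Theta_I|_{\R\times\Z}\les AMV/N^2 .
\end{equation}
If $V=H$, then on $\Theta_I$ the coordinate $k$ ranges over an interval of length $O(\min\{M,1+A^2/N\})$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $M\le8A$.} Here $R\sim A\sim N$. Since $R^2=2v-S^2$, the coordinate $R$ ranges over an interval of length $O((V+M^2)/N)$. So $k=(R-S)/2$ ranges over an interval of length $O(M+V/N)$. For fixed $k$, the conditions $S\in\Sigma$ and $v\in I$ confine $\xi$ to an interval of length $O(\min\{M,V/N\})$. The product of these two bounds is $O(MV/N)$, which gives \eqref{eq:shell}. The second assertion follows because $H\le N$ and $M\les A^2/N$.

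\smallskip\noindent
\textbf{Case 2: $M>8A$.} Here $M=N=H$. If $M=1$, then $k=O(1)$ and both assertions are clear. If $M\ge2$, then $k\ge|S|-\sqrt3\,\xi\ge N/2$. Each $\xi$ therefore admits $O(1+V/N)=O(V/N)$ integers $k$, which gives \eqref{eq:shell}. If $V=H$, then $k^2=v-3\xi^2$ ranges over an interval of length $O(N+A^2)$. So $k$ ranges over one of length $O(1+A^2/N)$, and $1+A^2/N\les M$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $V\ge H$, $a\in\R\times\frac12\Z$ and $\tau\in\R$. The number of pairs $z_1,z_2\in\Theta\cap(\R\times\Z)$ such that
\[
z_1+z_2=2a,\qquad \phi(z_1)+\phi(z_2)=\tau,\qquad |v(z_1)-v(z_2)|\le4V
\]
is $O(\min\{M,V/H\})$.
\end{lemma}

\begin{proof}
By convexity we may assume $a\in\Theta$. Write $z_1=a+w$ and $z_2=a-w$, so that $k_w\in\frac12\Z$. The quantity
\begin{equation}\label{eq:Phi}
\Phi:=\tau-2\phi(a)=6\xi_a\xi_w^2+4k_a\xi_wk_w+2\xi_ak_w^2
=\tfrac1{\sqrt3}\big(R_aR_w^2+S_aS_w^2\big)
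\end{equation}
is the same for all the pairs. As $\xi_a>0$, each $k_w$ gives at most two values of $\xi_w$. It remains to count the values of $k_w$.

We first show that there are $O(M)$ of them. If $M\ge A$, this holds because $|k_w|\les N=M$. If $M<A$, then $R_a\sim N$ and $|S_a|,|S_w|\les M$. By \eqref{eq:Phi}, $R_w^2$ lies in an interval of length $O(M^3/N)=O(M^2)$. Hence $R_w$, and with it $k_w=(R_w-S_w)/2$, lies in the union of two intervals of length $O(M)$.

This finishes the proof when $M=1$. For $M\ge2$, note that $v(z_1)-v(z_2)=12\xi_a\xi_w+4k_ak_w$, so
\[
24\,\xi_a\Phi=\big(v(z_1)-v(z_2)\big)^2+16R_aS_a\,k_w^2 .
\]
By \eqref{eq:block}, $k_w^2$ lies in an interval of length at most $V^2/H^2$. This leaves $O(V/H)$ values of $k_w$.
\end{proof}

\subsection{Exponential sums over convex sequences}
In this subsection $\T^2$ carries its probability measure. A sequence $(n_k)$ is \emph{strictly convex} if $n_{k+1}-n_k$ is strictly increasing.

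\begin{proposition}\label{prop:convex}
There is an absolute constant $C$ such that, for every strictly convex sequence of integers $(n_k)_{k\in\Z}$ and every finitely supported sequence $(a_k)$,
\begin{equation}\label{eq:convex}
\Big\|\sum_ka_ke^{i(ky+n_kt)}\Big\|_{L^5(\T^2)}\le C\|a\|_{\ell^2}.
\end{equation}
\end{proposition}

We shall cut the sum into pieces of small $\ell^2$ mass and combine two known devices. One is the C\'ordoba--Fefferman $L^4$ argument, in the superorthogonality form of \cite{GPRY}; see \cite{CDW2} for recent work on superorthogonality and diameter-free estimates. The other is the orthogonality of the nonzero frequencies of a square function, which underlies the high-low method of \cite{GMW} and its use in \cite{DFGGL}.

For irrational $\theta$, let $\cH_\theta$ be the multiplier on $\T^2$ with symbol $-i\operatorname{sgn}(n-\theta k)$, $(k,n)\in\Z^2$. The next lemma is a crude periodic form of Meyer's lemma; see \cite{ADHPR} for sharp Euclidean versions.

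\begin{lemma}\label{lem:Meyer}
For $\rho=2,4,8,\dots$, the operators $\cH_\theta$ are bounded on $L^\rho(\T^2)$ uniformly in $\theta$. If $\theta_0<\dots<\theta_L$ are irrational, then
\[
\|(\cH_{\theta_j}g_j)_j\|_{L^4(\ell^2)}\les\log(2+L)\,\|(g_j)_j\|_{L^4(\ell^2)} .
\]
\end{lemma}

\begin{proof}
It suffices to consider real trigonometric polynomials of mean zero. For such $g$, the function $(g+i\cH_\theta g)^2$ has spectrum in $\{n>\theta k\}$. This gives Cotlar's identity
\begin{equation}\label{eq:Cotlar}
(\cH_\theta g)^2=g^2+2\cH_\theta(g\,\cH_\theta g).
\end{equation}
The identity turns a bound on $L^\rho$ into one on $L^{2\rho}$, which proves the first assertion.

The symbols of the operators $\cH_{\theta_j}-\cH_{\theta_{j-1}}$ have disjoint supports. By the Rademacher--Menshov inequality, $\|\max_j|\cH_{\theta_j}g|\|_2\les\log(2+L)\|g\|_2$. By duality,
\[
\Big\|\sum_j\cH_{\theta_j}h_j\Big\|_2\les\log(2+L)\Big\|\sum_j|h_j|\Big\|_2 .
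\]
Let $X=\|(\cH_{\theta_j}g_j)\|_{L^4(\ell^2)}$ and $Y=\|(g_j)\|_{L^4(\ell^2)}$. Summing \eqref{eq:Cotlar} over $j$ and taking $L^2$ norms, we get $X^2\les Y^2+\log(2+L)XY$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
Fix $(n_k)$ and a finite interval of integers. Let $\cC<\infty$ be the best constant in \eqref{eq:convex} for sequences $a$ supported in that interval. Let $K$ be a large absolute constant, to be chosen below. We assume $\cC\ge K$ and derive a contradiction.

Let $\|a\|_{\ell^2}=1$. Fewer than $K$ coefficients satisfy $|a_k|^2>1/K$, and together they contribute at most $K^{1/2}$ to the left side of \eqref{eq:convex}. Replace them by zero. Proceeding from left to right, divide the interval into consecutive intervals $[k_{j-1},k_j)$, $1\le j\le L$, with $L\le K+1$ and $\sum_{k_{j-1}\le k<k_j}|a_k|^2\le2/K$. Let $F_j$ be the part of the sum over $[k_{j-1},k_j)$. By the definition of $\cC$,
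\begin{equation}\label{eq:l5}
\|(F_j)\|_{L^5(\ell^5)}\les K^{\frac15-\frac12}\,\cC=K^{-\frac3{10}}\,\cC .
\end{equation}

For $0\le j\le L$, put $\gamma_j=(k_j,n_{k_j})$ and choose an irrational $\theta_j$ with
\[
n_{k_j}-n_{k_j-1}<\theta_j<n_{k_j+1}-n_{k_j}.
\]
Then $\theta_0<\dots<\theta_L$. Define sectors and parallelograms by
\[
\Gamma_j=\{(k,n)\in\R^2:\theta_{j-1}k<n<\theta_jk\},\qquad
\Delta_j=(\gamma_{j-1}+\overline{\Gamma_j})\cap(\gamma_j-\Gamma_j).
\]
For $k_{j-1}\le k<k_j$, the increment $(1,n_{k+1}-n_k)$ belongs to $\Gamma_j$. Hence $F_j$ has spectrum in $\Delta_j$, and $|F_j|^2-\|F_j\|_2^2$ has spectrum in $\Gamma_j\cup(-\Gamma_j)$. Consider the operators
\[
T_1(h_j)=\sum_jP_{\Gamma_j\cup(-\Gamma_j)}h_j,\qquad T_2(h_j)=\sum_jP_{\Delta_j}h_j .
\]
Each of $\pm\Gamma_j$ and $\Delta_j$ is an intersection of at most four half-planes, whose boundary lines pass through a lattice point and have slope $\theta\in\{\theta_{j-1},\theta_j\}$. After conjugation by a character, the projection onto such a half-plane is $\frac12(\mathrm{Id}\pm i\cH_\theta\pm P_{\{0\}})$. Lemma \ref{lem:Meyer} and the triangle inequality therefore give
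\begin{gather}
\|T_1\|_{L^\rho(\ell^\rho)\to L^\rho}+\|T_2\|_{L^\rho(\ell^\rho)\to L^\rho}\les_\rho K\qquad(\rho=8,16,\dots),\label{eq:trivial}\\
\|(P_{\Delta_j}h_j)\|_{L^4(\ell^2)}\les(\log K)^4\|(h_j)\|_{L^4(\ell^2)}.\label{eq:vv}
\end{gather}

\smallskip\noindent
\textbf{Step 1: the square function.} The sets $\Gamma_j\cup(-\Gamma_j)$ are disjoint, so $T_1\colon L^2(\ell^2)\to L^2$ has norm at most $1$. Interpolate with \eqref{eq:trivial} to reach $L^{5/2}$. The weight given to \eqref{eq:trivial} tends to $1/5$ as $\rho\to\infty$. Hence $T_1\colon L^{5/2}(\ell^{5/2})\to L^{5/2}$ has norm $O_\eps(K^{1/5+\eps})$ for every $\eps>0$. Since $\sum_j|F_j|^2=\sum_j\|F_j\|_2^2+T_1(|F_j|^2)$, we obtain from \eqref{eq:l5} and $\cC\ge K$ that
\begin{equation}\label{eq:l2}
\|(F_j)\|_{L^5(\ell^2)}^2\les_\eps1+K^{\frac15+\eps-\frac35}\,\cC^2\les K^{-\frac25+\eps}\,\cC^2 .
\end{equation}

\smallskip\noindent
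\textbf{Step 2: the sum.} If $i<j$, $\zeta\in\Delta_i$ and $\zeta'\in\Delta_j$, then
\[
\zeta'-\zeta=(\gamma_i-\zeta)+(\gamma_{j-1}-\gamma_i)+(\zeta'-\gamma_{j-1})
\]
has positive first coordinate and slope in $(\theta_{i-1},\theta_j)$.

It follows that $\zeta_1+\zeta_3\ne\zeta_2+\zeta_4$ whenever $\zeta_l\in\Delta_{j_l}$ and $j_1,\dots,j_4$ are distinct. Indeed, suppose equality holds. By symmetry we may assume that $j_1$ is the smallest index and that $j_2<j_4$. The vector $\zeta_2-\zeta_1=\zeta_3-\zeta_4$ has positive first coordinate, so $j_4<j_3$. Its slope is then less than $\theta_{j_2}$ and greater than $\theta_{j_4-1}\ge\theta_{j_2}$, which is absurd.

Let $G_j$ have spectrum in $\Delta_j$, and put $G=\sum_jG_j$ and $g=(\sum_j|G_j|^2)^{1/2}$. By inclusion and exclusion over the coincidences among the indices,
\[
|G|^4=\sum_{j_1,\dots,j_4\ \mathrm{distinct}}G_{j_1}\overline{G_{j_2}}G_{j_3}\overline{G_{j_4}}+O\big(|G|^2g^2+g^4\big).
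\]
The sum has integral zero, so $\|G\|_4\les\|g\|_4$. By \eqref{eq:vv}, $T_2\colon L^4(\ell^2)\to L^4$ has norm $O((\log K)^4)$.

Interpolate with \eqref{eq:trivial} to reach $L^5$. As $\rho\to\infty$, the weight given to \eqref{eq:trivial} tends to $1/5$ and the sequence exponent tends to $5/2$. There are at most $K+1$ indices, so for large $\rho$ we may replace this exponent by $5/2$ at the cost of an arbitrarily small power of $K$. Therefore
\begin{equation}\label{eq:sum}
\Big\|\sum_jF_j\Big\|_5=\|T_2(F_j)\|_5\les_\eps K^{\frac15+\eps}\|(F_j)\|_{L^5(\ell^{5/2})}.
\end{equation}

\smallskip\noindent
\textbf{Step 3: conclusion.} By H\"older's inequality, \eqref{eq:l2} and \eqref{eq:l5},
\[
\|(F_j)\|_{L^5(\ell^{5/2})}\le\|(F_j)\|_{L^5(\ell^2)}^{2/3}\|(F_j)\|_{L^5(\ell^5)}^{1/3}
\les_\eps K^{-\frac2{15}-\frac1{10}+\eps}\,\cC=K^{-\frac7{30}+\eps}\,\cC .
\]
Insert this in \eqref{eq:sum}, restore the large coefficients, and take the supremum over $a$. We get
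\[
\cC\le K^{1/2}+C_\eps K^{-\frac1{30}+2\eps}\,\cC .
\]
Take $\eps=1/100$, and then $K>4$ so large that $C_\eps K^{-1/30+2\eps}\le1/2$. It follows that $\cC\le2K^{1/2}<K$, a contradiction.
\end{proof}

We will use the proposition in the following form.

\begin{lemma}\label{lem:dec}
Let $\omega\in C^2([k_-,k_+])$ be real, with $|\omega''|\ge\Lambda>0$. For each integer $k\in[k_-,k_+]$, let $g_k\in\mathcal S(\R)$ have spectrum in $\{|\tau-\omega(k)|\le C_0\Lambda\}$. Then
\[
\Big\|\sum_ke^{iky}g_k(t)\Big\|_{L^5(\R_t\times\T_y)}^2\les_{C_0}\sum_k\|g_k\|_{L^5(\R)}^2 .
\]
\end{lemma}

\begin{proof}
After dilating and possibly reflecting $t$, we may assume $\omega''\ge\Lambda=3$. The integers $n_k=\lfloor\omega(k)\rfloor$ then form a strictly convex sequence, which we extend to one on $\Z$. The functions $h_k=e^{-in_kt}g_k$ have spectra in a fixed bounded interval, so $h_k=\psi*h_k$ for a fixed $\psi\in\mathcal S(\R)$. By H\"older's inequality,
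\[
\Big|\sum_ke^{iky}g_k(t)\Big|^5\les\int_\R|\psi(t-t')|\,\Big|\sum_kh_k(t')e^{i(ky+n_kt)}\Big|^5\dd t' .
\]
Integrate in $(t,y)$ for fixed $t'$, using periodicity, the decay of $\psi$ and Proposition \ref{prop:convex}. The total is $O\big(\int(\sum_k|h_k(t')|^2)^{5/2}\dd t'\big)$. Minkowski's inequality completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Fix a block $\Theta$ and a function $f$ with spectrum in $\Theta$ and $\|f\|_2=1$. Write $u=U(t)f$, $f_I=P_{\Theta_I}f$ and $u_I=U(t)f_I$.

For $V\in\{H,2H,4H,\dots\}$, let $\cD_V=\{[jV,(j+1)V):j\in\Z\}$. Call $I,J\in\cD_V$ \emph{related} if they are neither equal nor adjacent, but their parents in $\cD_{2V}$ are adjacent. Each interval is related to three others, and points of related intervals are at distance between $V$ and $4V$. Two real numbers either lie in equal or adjacent intervals of $\cD_H$, or lie in related intervals for exactly one $V$. Since $0\le v\les N^2$ on $\Theta$, expanding $u^2$ gives
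\begin{equation}\label{eq:Whitney}
|u|^2\le3\sum_{I\in\cD_H}|u_I|^2+B,
\qquad B=\sum_{H\le V\les N^2}|B_V|,
\qquad B_V=\sum_{\substack{I,J\in\cD_V\\ \text{related}}}u_Iu_J .
\end{equation}
We estimate the two terms in turn.

\subsection{Separated speeds}
All norms in this subsection are taken over $t\in\R$.

\begin{proposition}\label{prop:broad}
For $22/5\le p<\infty$,
\begin{equation}\label{eq:broad}
\|B^{1/2}\|_{L^p}\les\jb A^{\sigma_p}\big(N/\jb A\big)^{s_p}.
\end{equation}
For $4<q\le5$ and $3/q+2/r=1$, we have $\|B^{1/2}\|_{L^q_tL^r_{x,y}}\les1$.
\end{proposition}

\begin{proof}
Let $I,J\in\cD_V$ be related. With $z_1+z_2=2a$ and $k_{z_1}$ fixed, the derivative of $\phi(z_1)+\phi(z_2)$ with respect to $\xi_{z_1}$ is $v(z_1)-v(z_2)$. So the space-time Fourier transform of $u_Iu_J$ at $(\tau,2a)$ is a constant multiple of
\[
\sum_{\substack{z_1+z_2=2a\\ \phi(z_1)+\phi(z_2)=\tau}}
\frac{\widehat{f_I}(z_1)\widehat{f_J}(z_2)}{|v(z_1)-v(z_2)|}.
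\]
By Lemma \ref{lem:count} and the Cauchy--Schwarz inequality, its squared modulus is at most a constant times
\[
\frac{\min\{M,V/H\}}V\sum_{\substack{z_1+z_2=2a\\ \phi(z_1)+\phi(z_2)=\tau}}
\frac{|\widehat{f_I}(z_1)\widehat{f_J}(z_2)|^2}{|v(z_1)-v(z_2)|}.
\]
Integrating in $(\tau,a)$ and undoing the change of variables, we find
\[
\|u_Iu_J\|_{L^2}^2\les\min\Big\{\frac1H,\frac MV\Big\}\|f_I\|_2^2\|f_J\|_2^2 .
\]
By \eqref{eq:shell}, we also have $\|u_Iu_J\|_{L^\infty}\les AMVN^{-2}\|f_I\|_2\|f_J\|_2$. The sum of $\|f_I\|_2\|f_J\|_2$ over related pairs in $\cD_V$ is at most $3$. Hence, for $p\ge4$,
\begin{equation}\label{eq:BV}
\|B_V\|_{L^{p/2}}^{p/2}\les\min\Big\{\frac1H,\frac MV\Big\}\Big(\frac{AMV}{N^2}\Big)^{\frac p2-2},
\qquad \|B\|_{L^\infty}\les AM .
\end{equation}
Bounding the minimum by $1/H$ and summing a geometric series over $V\les N^2$ gives
\begin{equation}\label{eq:Bsum}
\sum_V\|B_V\|_{L^{p/2}}\les H^{-\frac2p}(AM)^{1-\frac4p},\qquad p>4 .
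\end{equation}

We now prove \eqref{eq:broad}. In the stated range $\sigma_p=1-5/p$.

\smallskip\noindent
\textbf{Case 1: $M\ge A$.} Here $H=M=N\ges\jb A$, and \eqref{eq:Bsum} yields
\[
\|B^{1/2}\|_{L^p}\les A^{\frac12-\frac2p}N^{\frac12-\frac3p}
\le\jb A^{1-\frac5p}\big(N/\jb A\big)^{\frac12-\frac3p}.
\]
This implies \eqref{eq:broad}.

\smallskip\noindent
\textbf{Case 2: $M<A$.} Here $N=A\sim\jb A$. Suppose first that $p\le5$, so that $0<p/2-2<1$. The bound for $B_V$ in \eqref{eq:BV} grows geometrically for $V\le MH$ and decays geometrically for $V\ge MH$. Therefore
\[
\|B^{1/2}\|_{L^p}^p\les\frac1H\Big(\frac{M^2H}N\Big)^{\frac p2-2}
=M^{\frac{5p-22}4}N^{\frac{2-p}4}\le N^{p-5},
\]
where the last step uses $p\ge22/5$. For $p>5$, apply H\"older's inequality to the case $p=5$ and the bound $\|B^{1/2}\|_{L^\infty}\les N$. This proves \eqref{eq:broad}.

\smallskip
Finally, let $4<q\le5$, so that $r\ge q$. Each $B_V(t)$ has spectrum in $\Theta+\Theta$. By Lemma \ref{lem:LP}(ii), \eqref{eq:Bsum} and $H^2\ge AM$,
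\[
\|B\|_{L^{q/2}_tL^{r/2}_{x,y}}\les(AM)^{\frac2q-\frac2r}H^{-\frac2q}(AM)^{1-\frac4q}
\le(AM)^{1-\frac3q-\frac2r}=1 .\qedhere
\]
\end{proof}

\subsection{Nearby speeds}

\begin{proposition}\label{prop:narrow}
Let $I\in\cD_H$. For $2\le p<\infty$,
\begin{equation}\label{eq:narrow}
\|u_I\|_{L^p([0,1]\times\R\times\T)}\les\jb A^{\sigma_p}\|f_I\|_2 .
\end{equation}
For $4<q\le5$ and $3/q+2/r=1$, we have $\|u_I\|_{\ell^{2q}L^qL^r}\les\|f_I\|_2$.
\end{proposition}

\begin{proof}
Write $u_I=\sum_ke^{iky}u_k(t,x)$. If $A<1$, the sum has $O(1)$ terms by Lemma \ref{lem:shell}. Both assertions then follow from \eqref{eq:Airy}, with the exponent pairs $(\infty,p)$ and $(2q,r)$ respectively. From now on let $A\ge1$. We claim that, for every $j\in\Z$,
\begin{equation}\label{eq:claim}
\|u_I\|_{L^5([j,j+1]\times\R\times\T)}^2\les\sum_k\|\eta_ju_k\|_{L^5(\R^2)}^2 .
\end{equation}

If $M=1$ or $A^2<N$, there are again $O(1)$ terms and the claim is trivial. Assume then that $M\ge2$ and $A^2\ge N$, so that $2\le H\le A^2$. Let $v_0$ be the right endpoint of $I$. Let $k_-$ and $k_+$ be the least and greatest integers $k$ occurring in $\Theta_I$. For real $k\in[k_-,k_+]$, define
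\[
\xi_0(k)=\Big(\frac{v_0-k^2}3\Big)^{1/2},\qquad\omega(k)=-2\xi_0(k)^3 .
\]
A direct computation gives
\begin{equation}\label{eq:omega}
\phi(\xi,k)-v_0\xi=\omega(k)+(\xi-\xi_0)^2(\xi+2\xi_0),
\qquad
\omega''(k)=\frac{2(3\xi_0^2-k^2)}{3\xi_0}.
\end{equation}
For $(\xi,k)\in\Theta_I\cap(\R\times\Z)$ we have $0\le3\xi_0(k)^2-3\xi^2\le H$. Together with \eqref{eq:block}, this gives
\[
|\xi-\xi_0|\le\frac H{6A},\qquad A\le\xi_0\le3A,\qquad|3\xi_0^2-k^2|\ge H^2-H\ge\frac{H^2}2,
\]
and $3\xi_0^2-k^2$ has the sign of $S$, which is constant on $\Theta$. Both $\xi_0$ and $3\xi_0^2-k^2$ are monotone for $k\ge0$, so their bounds hold throughout $[k_-,k_+]$. Hence
\[
|\omega''|\ge\Lambda:=\frac{H^2}{9A}\ge\frac19,
\qquad\text{and}\qquad
\phi(\xi,k)-v_0\xi=\omega(k)+O(\Lambda)\ \text{ on }\Theta_I\cap(\R\times\Z).
\]
For each fixed $x$, the function $g_k(t)=\eta_j(t)u_k(t,x-v_0t)$ therefore has spectrum within $O(\Lambda)$ of $\omega(k)$. Apply Lemma \ref{lem:dec}, take the $L^{5/2}_x$ norm of both sides, and undo the translation in $x$. This proves \eqref{eq:claim}.

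By H\"older's inequality and the decay of $\eta$, the $\ell^{20/3}_j$ norm of $\|\eta_ju_k\|_{L^5(\R^2)}$ is $O(\|u_k\|_{L^{20/3}_tL^5_x})$. So \eqref{eq:claim}, Minkowski's inequality and \eqref{eq:Airy} give
\begin{equation}\label{eq:L5}
\|u_I\|_{\ell^{20/3}L^5L^5}\les A^{-3/20}\|f_I\|_2 .
\end{equation}

For $2\le p\le5$, H\"older's inequality between \eqref{eq:L5} and conservation of the $L^2$ norm bounds the left side of \eqref{eq:narrow} by $O(A^{1/(2p)-1/4}\|f_I\|_2)$. For $p>5$ we use instead that $\|u_I\|_{L^\infty}\les A^{1/2}\|f_I\|_2$, by \eqref{eq:shell}. This gives the bound $O(A^{(1-5/p)/2}\|f_I\|_2)$. In both cases \eqref{eq:narrow} follows.

For the last assertion, note that $q\le5\le r<8$ and $2q>20/3$. By Lemma \ref{lem:shell}, the spectrum of $u_I(t)$ lies in a square of side $O(A)$. Bernstein's inequality and \eqref{eq:L5} give
\[
\|u_I\|_{\ell^{2q}L^qL^r}\le\|u_I\|_{\ell^{20/3}L^5L^r}
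\les A^{\frac25-\frac2r-\frac3{20}}\|f_I\|_2\le\|f_I\|_2 .\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
The lower bounds all come from one observation. Let $E$ be the product of an interval and a set of consecutive integers, and let $\widehat f=\mathbf 1_E$. Suppose that $\phi$ differs from an affine function by $O(1/T)$ on $E$. For a small constant $c>0$ and each $0\le t\le cT$, there is then no cancellation in the integral defining $U(t)f$ on a translate of a small multiple of the box dual to $E$. Hence
\begin{equation}\label{eq:Knapp}
\|U(t)f\|_{L^r(\R\times\T)}\ges|E|_{\R\times\Z}^{\frac12-\frac1r}\,\|f\|_2,\qquad0\le t\le cT .
\end{equation}
We apply this to the following sets, where $n$ is a positive integer.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
\text{set}&\text{size of its measure}&T\\ \hline
E_1=[0,1]\times\{n\}&1&1\\
E_2=[0,1]\times\{n,\dots,2n\}&n&n^{-2}\\
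E_3=[n,n+n^{-1/2}]\times\{0\}&n^{-1/2}&1\\
E_4=[n,2n]\times\{n,\dots,2n\}&n^2&n^{-3}\\
E_5=[0,1/n]\times\{0\}&n^{-1}&n^3
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p\ge22/5$, the decomposition \eqref{eq:Whitney} and Propositions \ref{prop:broad} and \ref{prop:narrow} show that
\begin{equation}\label{eq:blockbound}
\|U(t)P_\Theta f\|_{L^p([0,1]\times\R\times\T)}\les\jb A^{\sigma_p}\big(N/\jb A\big)^{s_p}\|P_\Theta f\|_2
\end{equation}
for every block $\Theta$. The same bound is trivial for $p=2$. It follows for $2<p<22/5$ by H\"older's inequality, since in that range $s_p=0$ and $\sigma_p$ is affine in $1/p$.

By \eqref{eq:block}, $\jb\xi^\alpha\jb z^s\sim\jb A^{\alpha+s}(N/\jb A)^s$ on $\Theta$, and $N\ges\jb A$. If $s\ge s_p$ and $\alpha+s\ge\sigma_p$, the right side of \eqref{eq:blockbound} is therefore $O(\|\jb{D_x}^\alpha P_\Theta f\|_{H^s})$. Lemma \ref{lem:LP}(i) and Minkowski's inequality give \eqref{eq:main}.

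Conversely, assume \eqref{eq:main}. Applying \eqref{eq:Knapp} to $E_1,\dots,E_4$, we obtain
\[
1\les n^s,\qquad n^{\frac12-\frac3p}\les n^s,\qquad
n^{\frac1{2p}-\frac14}\les n^{\alpha+s},\qquad n^{1-\frac5p}\les n^{\alpha+s}.
\]
Letting $n\to\infty$ gives $s\ge s_p$ and $\alpha+s\ge\sigma_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $4<q\le5$. The $L^q_tL^r_{x,y}$ norm dominates the $\ell^{2q}L^qL^r$ norm. So \eqref{eq:Whitney} and Propositions \ref{prop:broad} and \ref{prop:narrow} prove \eqref{eq:global} on each block, with a uniform constant. We sum over blocks by Lemma \ref{lem:LP}(i) and Minkowski's inequality. For $q>5$, H\"older's inequality gives
\[
\|u\|_{\ell^{2q}L^qL^r}\le\|u\|_{\ell^{10}L^5L^5}^{5/q}\,\|u\|_{L^\infty_tL^2_{x,y}}^{1-5/q}\les\|f\|_2 .
\]

Conversely, suppose that $U(t)$ maps $L^2$ boundedly to $\ell^mL^{\tilde q}L^r$. The set $E_4$ forces $3/\tilde q\ge1-2/r$, that is, $\tilde q\le q$. The set $E_5$ forces $3/m\le1/2-1/r$, that is, $m\ge2q$.
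\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Xsb}]
For $L=1,2,4,\dots$, let $Q_L$ be the projection onto $\{L\le\jb{\tau-\phi}<2L\}$. We can write $\eta_jQ_Lu=\int_{|\lambda|\le3L}e^{it\lambda}U(t)f_{j,\lambda}\dd\lambda$, where $\int\|f_{j,\lambda}\|_2^2\dd\lambda\sim\|\eta_jQ_Lu\|_{L^2}^2$. Theorem \ref{thm:main} with $p=5$, time translation and the Cauchy--Schwarz inequality give
\[
\|Q_Lu\|_{L^5([j,j+1]\times\R\times\T)}\les L^{1/2}\|\eta_jQ_Lu\|_{L^2}.
\]
Summing in $j$, we obtain $\|Q_Lu\|_{L^5}\les L^{1/2}\|Q_Lu\|_{L^2}$. In particular $X^{0,b}\hookrightarrow L^5$ for $b>1/2$.

Let $\ell^\rho_\beta$ be the space of sequences $(g_L)$ in $L^2$ with norm $\|L^\beta\|g_L\|_{L^2}\|_{\ell^\rho_L}$. The map $(g_L)\mapsto\sum_LQ_Lg_L$ is bounded from $\ell^1_0$ to $L^2$ and from $\ell^1_{1/2}$ to $L^5$. Real interpolation \cite[Theorems 5.3.1 and 5.6.1]{BL} gives
\[
(\ell^1_0,\ell^1_{1/2})_{5/6,2}=\ell^2_{5/12},\qquad(L^2,L^5)_{5/6,2}=L^{4,2}\subset L^4 .
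\]
Taking $g_L=Q_Lu$, we conclude that $X^{0,5/12}\hookrightarrow L^4$. Sobolev embedding in time and then in space gives $X^{1/2,1/4}\hookrightarrow L^4_tH^{1/2}\hookrightarrow L^4$. Complex interpolation between these two embeddings, together with monotonicity in $s$ and $b$, covers the stated region.

For necessity, let $\widehat u$ be the indicator function of $\{z\in E,\ L\le\tau-\phi(z)\le2L\}$, where $L\ge\max\{1,1/T\}$. By \eqref{eq:Knapp},
\[
\|u\|_{L^4}\ges\big(L\,|E|_{\R\times\Z}\big)^{1/4}\|u\|_{L^2}.
\]
The set $E_1$ with $L=1$ and $n\to\infty$ gives $s\ge0$. The same set with $n=1$ and $L\to\infty$ gives $b\ge1/4$. The set $E_4$ with $L=n^3$ gives $s+3b\ge5/4$.
\end{proof}

\end{document}
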